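\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}

\title{Sharp bounds for good covers and the Hitchin morphism}
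\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patel and Wei{\ss}mann showed that one quasi-\'etale cover decides whether a slope-stable twisted reflexive sheaf of rank $r$ stays stable on all Galois covers of degree prime to the characteristic. It is assembled from covers whose degree is bounded by a factorial function of $r$. We lower this bound to $r^5$ for all $r$, and to $2r(r+1)$ for $r\geq 7\cdot10^9$, apart from ranks attached to Mersenne primes, where we find the exact value. The quadratic bound is attained for infinitely many $r$. We also replace the coprimality assumption by the optimal condition on composition factors. Finally, we extend their description of the image of the Hitchin morphism from hyperelliptic varieties to all special complex varieties. The image is the whole spectral base in numerical dimension zero, and this can fail in every other numerical dimension.
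\end{abstract}

\maketitle

\section{Introduction}

The pullback of a slope-stable vector bundle along a finite separable morphism is semistable, but it need not be stable. By \cite{BDP}, only the \'etale part of the morphism can destroy stability. Wei{\ss}mann \cite{Wei} showed that for a fixed rank $r$ one \'etale cover, the \emph{good cover}, detects whether a bundle is stable on all Galois covers of degree prime to the characteristic $p$. Patel and Wei{\ss}mann extended both results to reflexive sheaves $\cV$ with a twisted endomorphism $\cV\to\cV\otimes F$ on a normal projective variety, see \cite[Theorems 1.1, 1.2 and 4.4]{PW}. Their good cover dominates all quasi-\'etale prime to $p$ covers of degree at most $rJ(r)$, where $J(r)$ is the constant in Jordan's theorem. In characteristic $0$ one has $J(r)\geq(r+1)!$ for $r\geq4$, with equality for $r\geq71$ by \cite{Col}.

In this paper, we determine how large these covers have to be, and which restriction is needed in positive characteristic. Suppose first that $p=0$. Let $N(r)$ be the least integer with the following property: if a slope-stable twisted reflexive sheaf of rank $r$ on a normal projective variety fails to be stable on some cover, then it fails to be stable on a quasi-\'etale cover of degree at most $N(r)$. Put
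\[
m_0:=97\,239\,461\,142\,009\,186\,000,
\]
the smallest index of a proper subgroup of the Monster. We call $r$ a \emph{Suzuki rank} if $r=(q-1)\sqrt{q/2}$, where $q\geq8$ is a power of $2$ and $q-1$ is prime.

\begin{theorem}[Theorem \ref{thm:bounds}, char $0$]\label{main1}
Let $r\geq2$.
\begin{enumerate}[(i)]
\item We have $N(r)\leq r^5$. The exponent cannot be replaced by $4$.
\item If $r$ is not a Suzuki rank, then
\[
N(r)\leq\max\{2r(r+1),\,m_0\}.
\]
Equality holds for $r=(3^n-1)/2$ with $n\geq22$, and for all multiples of $196883$ below $6.97\cdot10^9$.
\item If $r=(q-1)\sqrt{q/2}$ is a Suzuki rank, then $N(r)\leq\max\{2r^2+q^2-1,\,m_0\}$. Equality holds for $q\geq2^{31}$.
\end{enumerate}
\end{theorem}

Thus, outside the Suzuki ranks, covers of degree at most $2r(r+1)$ suffice for $r\geq7\cdot10^9$, and this threshold cannot be lowered to $6.9\cdot10^9$. Moreover, $\limsup N(r)/r^2=2$, and the inequality $N(r)\leq2r(r+1)$ holds for all large $r$ if and only if there are only finitely many Mersenne primes. We do not compute $N(r)$ for every $r$.

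In positive characteristic some restriction on the covers is necessary, since \'etale trivializable bundles are dense in moduli, see \cite{DM,Wei}. Let $\cS$ be a set of isomorphism classes of finite simple groups. We call a cover an \emph{$\cS$-cover} if all composition factors of the Galois group of its Galois closure lie in $\cS$.

\begin{theorem}[Theorem \ref{thm:good}]\label{main2}
Suppose that for each $r$ only finitely many non-abelian members of $\cS$ embed into $\PGL_r(k)$, where $k$ is the base field. Then for every normal projective variety $X$ and every $r\geq2$ there is a quasi-\'etale Galois $\cS$-cover $X_{r,\cS}\to X$ with the following property: a slope-stable twisted reflexive sheaf of rank $r$ is stable on all $\cS$-covers if and only if it is stable on $X_{r,\cS}$.

If $k$ is not algebraic over a finite field, then the hypothesis on $\cS$ is also necessary.
\end{theorem}

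For example, the theorem applies to all solvable covers, including those of degree divisible by $p$. The upper bounds of Theorem \ref{main1} remain valid as soon as $\cS$ contains no group of Lie type in characteristic $p$.

The second half of \cite{PW} concerns the Hitchin morphism $h^r$ on the Dolbeault moduli space $M^r_{X,\mathrm{Dol}}$ of a smooth projective variety. It factors through the spectral base $B^r_X$ of Chen and Ng\^o, who conjectured that every point of $B^r_X$ comes from a Higgs bundle \cite[Conjecture 5.2]{CN}. The conjecture is false in general by \cite{HLZ}, and for the failure of the stronger equality $\operatorname{im}(h^r)=B^r_X$ see \cite[Example 3.4]{HL}. This equality was proved for hyperelliptic varieties in \cite[Theorem 1.4]{PW}. In \cite{PW2} it was proved when certain symmetric differentials have no divisorial zeros, in particular for smooth varieties with numerically trivial canonical class. Let $\nu(X)$ denote the numerical dimension of $K_X$. Then $\nu(X)=0$ means that $X$ is birational to a possibly singular minimal model with numerically trivial canonical class.

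\begin{theorem}[Lemma \ref{lem:special} + Theorems \ref{thm:nu0} and \ref{thm:examples}]\label{main3}
Let $X$ be a smooth complex projective variety.
\begin{enumerate}[(i)]
\item If $X$ is special in the sense of Campana, for instance if $\kappa(X)=0$, then there is an \'etale Galois cover $Y\to X$ with group $G$ such that the set-theoretic image of $h^r$ is $(H^0(Y,\Omega^1_Y)^r\sslash S_r)^G$ for all $r$.
\item If $\nu(X)=0$, then this image is $B^r_X$. In particular, the Chen--Ng\^o conjecture for $\GL_r$ holds on $X$.
\item For every $n\geq3$ and $\nu\in\{-\infty,1,\dots,n\}$ there is an $n$-dimensional $X$ with $\kappa(X)=\nu(X)=\nu$ and $\operatorname{im}(h^2)\neq B^2_X$. There is also a special threefold with $\operatorname{im}(h^2)\neq B^2_X$.
\end{enumerate}
\end{theorem}

Granting abundance, (ii) covers all varieties of Kodaira dimension zero. We do not prove that case without it.

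\subsection*{Method of proofs}
As in \cite{Wei,PW}, we start from the decomposition of the pullback of a stable sheaf to a Galois cover. We then work with the action of the Galois group on the endomorphism algebra of the pullback. This translates the problem into finding a reducible subgroup of small index in a finite subgroup of $\PGL_e(k)$. Jordan's theorem gives an abelian subgroup, which is much more than is needed. Standard Clifford theory, as in \cite{Col}, reduces the question to simple groups. For these we use the classification, and count eigenspaces of root subgroups in the spirit of \cite{LS}. The existence statement in Theorem \ref{main2} does not use the classification.

Part (i) of Theorem \ref{main3} follows quickly from results of Campana and Simpson. For (ii), the absence of divisorial zeros, which is the idea of \cite{PW2}, shows that a spectral datum splits on a quasi-\'etale cover of a minimal model. This cover could still ramify over the singular points. We exclude that with equivariant arcs, by an argument related to the going down theorem of \cite[Appendix]{RY}. For (iii) we use non-divisible multiple fibres, following \cite{Ca05}, on the threefolds of \cite{BCJW}.

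\section*{Notation}
The base field $k$ is algebraically closed of characteristic $p\geq0$, and varieties have positive dimension. A \emph{cover} is a finite surjective separable morphism of normal varieties. It is \emph{quasi-\'etale} if it is \'etale in codimension $1$. Covers of a polarized variety carry the pulled back polarization, and $\cV_{|Y}$ denotes reflexive pullback.

For a vector bundle $F$, an \emph{$F$-twisted sheaf} is a coherent sheaf $\cV$ with a linear map $\theta:\cV\to\cV\otimes F$. Subsheaves and morphisms are compatible with $\theta$, and stability means slope-stability. If $p=0$, then no group is of Lie type in characteristic $p$.

\section{Reflexive twisted sheaves}
In this section, we express stability on intermediate covers in terms of an action on a semisimple algebra. We use the following facts from \cite[Lemmas 2.7, 2.9 and 2.10]{PW}. A non-zero morphism between stable twisted reflexive sheaves of equal slope is an isomorphism, and their endomorphisms are scalars. Along a Galois cover, a saturated subsheaf of a pullback descends if and only if it is invariant. Covers preserve and reflect semistability, and Galois covers preserve polystability.

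Fix a Galois cover $\pi:Y\to X$ of normal projective varieties with group $G$, and a twisted reflexive sheaf $\cV$ on $X$ such that $\cV_{|Y}$ is polystable. Write
\begin{equation}\label{eq:A}
\cV_{|Y}=\bigoplus_{i=1}^n\cW_i\otimes_kE_i,\qquad A:=\End(\cV_{|Y})=\prod_{i=1}^n\End(E_i),
\end{equation}
where the $\cW_i$ are stable and pairwise non-isomorphic and the $E_i$ are non-zero vector spaces. The linearization of $\cV_{|Y}$ makes $G$ act on $A$ by $k$-algebra automorphisms. Let $K$ be the kernel of this action.

\begin{lemma}\label{lem:ideals}
Let $H\subset G$ be a subgroup. Then $\cV_{|Y/H}$ is stable if and only if $0$ and $A$ are the only $H$-invariant right ideals of $A$.
\end{lemma}

\begin{proof}
Put $\mu:=\mu(\cV_{|Y})$. Modulo sheaves supported in codimension $2$, the semistable twisted sheaves of slope $\mu$ form an abelian category in which $\cV_{|Y}$ is semisimple. Hence its saturated subsheaves of slope $\mu$, together with $0$, are the subsheaves $\mathcal U=\bigoplus\cW_i\otimes E_i'$ with $E_i'\subset E_i$. The assignment $\mathcal U\mapsto\Hom(\cV_{|Y},\mathcal U)$ is a $G$-equivariant bijection from these to the right ideals of $A$. The sheaf $\cV_{|Y/H}$ is semistable, and by descent its saturated subsheaves of the same slope correspond to the $H$-invariant $\mathcal U$.
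\end{proof}

\begin{lemma}\label{lem:inertia}
The cover $Y/K\to X$ is \'etale over the locus $U$ where $\cV$ is locally free. In particular, it is quasi-\'etale.
\end{lemma}

\begin{proof}
Let $y\in\pi^{-1}(U)$ be a closed point. Its stabilizer $G_y$ acts trivially on the fibre $\cV_{|Y}(y)=\cV(\pi(y))$. The evaluation map $A\to\End_k(\cV_{|Y}(y))$ is $G_y$-equivariant, and it is injective by \eqref{eq:A}. Thus $G_y\subset K$, and $G/K$ acts freely on $\pi^{-1}(U)/K$.
\end{proof}

\section{Short orbits of finite projective groups}
In this section, $E$ is a vector space of dimension $e\geq2$. For a subgroup $\Gamma\subset\PGL(E)$, let $o(\Gamma)$ be the smallest length of an orbit of $\Gamma$ on the non-zero proper subspaces of $E$. Equivalently, $o(\Gamma)$ is the smallest index of a reducible subgroup. Put
\[
B(r):=\begin{cases}
\max\{2r^2+q^2-1,\,m_0\}&\text{if $r=(q-1)\sqrt{q/2}$ is a Suzuki rank},\\
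\max\{2r(r+1),\,m_0\}&\text{otherwise}.
\end{cases}
\]
In the first case $2r^2+q^2-1=(q^2+1)(q-1)>2r(r+1)$. Our goal is the following.

\begin{theorem}\label{thm:groups}
Let $\Gamma\subset\PGL(E)$ be a finite group with no composition factor of Lie type in characteristic $p$. Then $o(\Gamma)\leq\min\{r^5,B(r)\}$ for every positive multiple $r$ of $e$.
\end{theorem}

\subsection{Reduction to simple groups}

\begin{lemma}\label{lem:eigen}
If $\Gamma\subset\PGL(E)$ permutes by conjugation a non-empty finite set $C$ of subgroups of $\PGL(E)$ of prime order $\ell$, then $o(\Gamma)\leq\ell\cdot\#C$.
\end{lemma}

\begin{proof}
Let $\langle x\rangle\in C$. A lift of $x$ to $\GL(E)$ is not scalar, but its $\ell$-th power is. So it has at most $\ell$ eigenspaces, all of them proper, and they depend only on $\langle x\rangle$. The group $\Gamma$ permutes the subspaces obtained in this way.
\end{proof}

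Let $S\subset\PGL(E)$ be a finite non-abelian simple group. The commutator subgroup $\widetilde S$ of its preimage in $\GL(E)$ is a finite perfect central extension of $S$. We call $S$ \emph{homogeneous of degree $w$} if $E$ is a direct sum of copies of one irreducible $\widetilde S$-module $W$ of dimension $w$. We set $c(S):=o(N_{\PGL(E)}(S))$.

\begin{lemma}\label{lem:reduction}
Let $\Gamma\subset\PGL(E)$ be finite. Then either $o(\Gamma)\leq2(e^2-1)$, or $\Gamma$ has a normal subgroup $S^t$, with $S$ non-abelian simple and homogeneous of degree $w\geq2$, such that $w^t\mid e$ and $o(\Gamma)\leq t\,c(S)$.
\end{lemma}

\begin{proof}
We may assume $\Gamma\neq1$. Let $P$ be a minimal normal subgroup.

Suppose that $P$ is an elementary abelian $\ell$-group. Commutators of lifts define a $\Gamma$-invariant pairing $P\times P\to k^*$, whose radical is $P$ or trivial. In the first case the lifts commute, and $\Gamma$ permutes their common eigenspaces. Hence $o(\Gamma)\leq e$. In the second case, lifts of distinct elements of $P$ are eigenvectors in $\End(E)$ for distinct characters of $P$, so $\#P\leq e^2$. Lemma \ref{lem:eigen} gives $o(\Gamma)\leq\ell(\#P-1)/(\ell-1)\leq2(e^2-1)$.

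Otherwise $P=S_1\times\dots\times S_t$, where the $S_i$ are non-abelian simple and permuted transitively by $\Gamma$. The groups $\widetilde S_i$ are perfect and commute up to scalars, so they commute. Let $\widetilde P$ be their product. The group $\Gamma$ permutes the isotypic components of the socle of the $\widetilde P$-module $E$. Thus $o(\Gamma)\leq e$, unless $E$ is a direct sum of copies of one irreducible module $W_1\otimes\dots\otimes W_t$. In that case the $W_i$ have a common dimension $w\geq2$, and $w^t\mid e$. The normalizer of $S_1$ has index $t$ in $\Gamma$, whence $o(\Gamma)\leq t\,c(S_1)$.
\end{proof}

\subsection{Simple groups}

\begin{lemma}\label{lem:simple}
Let $S\subset\PGL(E)$ be homogeneous of degree $w$ and not of Lie type in characteristic $p$. Then $c(S)\leq w^5$. Furthermore,
\begin{equation}\label{eq:quad}
c(S)\leq\max\{10^{18},\,2w(w+1)\},
\end{equation}
except possibly in the following cases:
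\begin{enumerate}[(a)]
\item $S$ is the Monster, $w\geq196882$ and $c(S)\leq m_0$.
\item $S=\Sz(q)$, $w=(q-1)\sqrt{q/2}$ is a Suzuki rank, and $c(S)\leq(q^2+1)(q-1)\leq4w^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c:=c(S)$. We go through the classification of finite simple groups, treating $A_5$, $A_6$, $A_8$ as $\PSL_2(5)$, $\PSL_2(9)$, $\PSL_4(2)$.

\smallskip
\emph{Step 1: sporadic groups.}
We use the class sizes in \cite{Atlas} and the minimal degrees in \cite{Jan}. The Monster has trivial Schur multiplier and $m_0$ involutions of class $2A$. Their fixed spaces give $c\leq m_0\leq196882^5\leq w^5$.

For the other groups, apply Lemma \ref{lem:eigen} to the subgroups generated by the elements of class $2A$, or of class $3A$ if $S$ is $\mathrm{Suz}$ or $\mathrm{Co}_1$. These classes are $\Aut(S)$-invariant and have fewer than $10^{11}$ elements, which gives \eqref{eq:quad}. Comparing the two tables gives $c\leq w^5$. The closest cases are
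\[
\begin{array}{ll}
\mathrm J_3:\ 2\cdot26163\leq9^5,&\mathrm{Co}_1:\ 3\cdot1545600\leq24^5,\\
\mathrm J_4:\ 2\cdot3980549947\leq112^5,\quad&\mathrm M_{22}:\ 2\cdot1155\leq6^5,\\
\mathrm{Suz}:\ 3\cdot22880\leq12^5.
\end{array}
\]

\emph{Step 2: $S=A_n$ with $n=7$ or $n\geq9$.}
The $3$-cycles give $c\leq3\binom n3$. This is at most $w^5$, since $w\geq3$ for $n=7$ and $w\geq n-2$ for $n\geq9$ by \cite[Proposition 5.3.7]{KL}.

If \eqref{eq:quad} fails, then $n>10^6$ and $w<n^{3/2}/2$. Faithful representations of the double cover of $A_n$ have degree at least $2^{\lfloor(n-s-1)/2\rfloor}$, where $s$ is the binary digit sum of $n$, see \cite{Wag}. So $\widetilde S=A_n$. By \cite[Theorem 7]{Jam}, the only non-trivial irreducible $A_n$-module of dimension less than $n(n-5)/4$ is the non-trivial composition factor of the permutation module. In it, $A_{n-2}$ fixes a non-zero vector. The fixed spaces of the conjugates of $A_{n-2}$ give $c\leq\binom n2\leq2w(w+1)$, a contradiction.

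\smallskip
\emph{Step 3: data for groups of Lie type.}
Let $S$ be of Lie type over $\mathbb F_q$ in characteristic $\ell\neq p$. We regard $\PSL_2(4)$, $\PSL_3(2)$, $\PSU_4(2)$ as $\PSL_2(5)$, $\PSL_2(7)$, $\PSp_4(3)$. Let $Z\cong(\mathbb F_q,+)$ be the centre of a long root subgroup, or the centre of a Sylow $\ell$-subgroup for the Suzuki and Ree groups. Its normalizer is parabolic. The number of $\Aut(S)$-conjugates of $Z$ is $\varepsilon[S:N_S(Z)]$, where $\varepsilon=2$ for $\Sp_4(2^f)$, $F_4(2^f)$, $G_2(3^f)$, and $\varepsilon=1$ otherwise. Put $M:=\varepsilon(q-1)[S:N_S(Z)]$. Lemma \ref{lem:eigen} gives
\begin{equation}\label{eq:2M}
c\leq\ell M/(\ell-1)\leq2M.
\end{equation}

The Landazuri--Seitz theorem \cite{LS}, in the form \cite[Theorem 5.3.9]{KL}, gives a lower bound $w\geq d$. We first dispose of eleven small groups, for which $(M,d)$ is as follows:
\[
\begin{array}{lll}
\PSL_2(9):(80,3),&\PSL_3(4):(315,4),&\PSU_4(3):(560,6),\\
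\Sp_6(2):(63,7),&\Omega_7(3):(7280,27),&\Omega_8^+(2):(1575,8),\\
G_2(3):(1456,14),&G_2(4):(4095,12),&F_4(2):(139230,44),\\
\Sz(8):(455,8),&{}^2F_4(2)':(1755,16).
\end{array}
\]
In each case $2M\leq\min\{d^5,10^{18}\}$. For the remaining groups we have the following table, in which $d$ has been weakened in the fifth and last rows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
S&M&d\\ \hline
\PSL_2(q)&q^2-1&(q-1)/\gcd(2,q-1)\\
\PSL_n(q),\ n\geq3&(q^n-1)(q^{n-1}-1)/(q-1)&q^{n-1}-1\\
\PSU_n(q),\ n\geq3&d(d+1)(q+1)/q&\lfloor q^n/(q+1)\rfloor\\
\PSp_{2n}(q),\ n\geq2,\ q\text{ odd}&q^{2n}-1&(q^n-1)/2\\
\Sp_{2n}(q),\ n\geq2,\ q\text{ even}&\varepsilon(q^{2n}-1)&q^n\\
\Sz(q)&(q^2+1)(q-1)&(q-1)\sqrt{q/2}\\
{}^2G_2(q)&(q^3+1)(q-1)&q(q-1)\\
{}^2F_4(q)&(q^6+1)(q^3+1)(q^2-1)&q^4(q-1)\sqrt{q/2}\\
\text{all others}&\leq\frac32\varepsilon q^{2h}&\frac34q^h
\end{array}
\]
The last row summarizes these groups:
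\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
S&M/\varepsilon&h\\ \hline
\Omega_{2n+1}(q),\ n\geq3,\ q\text{ odd}&(q^{2n}-1)(q^{2n-2}-1)/(q^2-1)&2n-2\\
\mathrm P\Omega^\pm_{2n}(q),\ n\geq4&(q^n\mp1)(q^{n-2}\pm1)(q^{2n-2}-1)/(q^2-1)&2n-3\\
G_2(q)&q^6-1&3\\
{}^3D_4(q)&(q^2-1)(q^8+q^4+1)&5\\
F_4(q)&(q^4+1)(q^{12}-1)&8\\
E_6(q),\ {}^2E_6(q)&(q^4+1)(q^9\mp1)(q^{12}-1)/(q^3\mp1)&11\\
E_7(q)&(q^6+1)(q^{14}-1)(q^{18}-1)/(q^4-1)&17\\
E_8(q)&(q^{10}+1)(q^{24}-1)(q^{30}-1)/(q^6-1)&29
\end{array}
\]
For them the Landazuri--Seitz bound is at least $(1-q^{-2})q^h$, and it is at least $\frac78q^h$ for $\Omega_{2n}^\pm(2)$ with $n\geq5$.

Suppose that the Schur multiplier of $S$ has order prime to $\ell$. Then every $\ell$-subgroup of $S$ lifts uniquely to an $\ell$-subgroup of $\widetilde S$, and we identify it with its lift. As $\ell\neq p$, abelian $\ell$-subgroups act diagonalizably. Taking the eigenspaces of the $\Aut(S)$-conjugates of $Z$, for the non-trivial characters and for the trivial character respectively, we obtain
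\begin{equation}\label{eq:RF}
c\leq M,\qquad\text{and}\qquad c\leq M/(q-1)\ \text{ if }E^Z\neq0.
\end{equation}

\emph{Step 4: the bound $w^5$.}
For $S=\PSL_2(q)$ with $q\neq4,9$, the multiplier has order prime to $\ell$. Each of the $q+1$ conjugates of $Z$ has at most $w$ eigenspaces. So $c\leq(q+1)w\leq2w(w+1)\leq w^5$, which proves both claims for this family. In all other rows $d\geq4$ and $M\leq6d^2$, so \eqref{eq:2M} gives $c\leq12w^2\leq w^5$.

\smallskip
\emph{Step 5: the quadratic bound.}
By \eqref{eq:2M} we may assume $M>5\cdot10^{17}$. This excludes all groups with an exceptional multiplier, see \cite[Theorem 5.1.4]{KL}, so \eqref{eq:RF} applies. For the linear and unitary groups, the symplectic groups with $q$ even, and ${}^2G_2(q)$, the table gives $M\leq2d(d+1)$, and we are done.

Consider next ${}^2F_4(q)$ and the groups of the last row. We claim that $S$ contains a subgroup $\mathbb F_q^2$ all of whose $\mathbb F_q$-lines are conjugate to $Z$. The groups of the last row contain a subgroup of type $A_2(q)$ generated by long root subgroups, and in it we take the transvections with a given centre. In ${}^2F_4(q)$ we take the centre of the unipotent radical of the parabolic subgroup with Levi factor of type $A_1$, which is the natural module for $\SL_2(q)$. Explicitly, it is the group of fixed points in the product of the root groups of $F_4$ for the roots $2342$, $1342$, $1232$, $1231$. This proves the claim.

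Every character of $\mathbb F_q^2$ is trivial on some line, so $E^Z\neq0$. For ${}^2F_4(q)$ we get
\[
c\leq(q^6+1)(q^3+1)(q+1)\leq q^9(q-1)^2=2d^2.
\]
In the last row, the assumption on $M$ excludes $\Omega_8^-(2)$ and the exceptional groups with $q=2$, because $\frac32\cdot2^{58}<5\cdot10^{17}$. Hence $w\geq\frac78q^h$ and $\varepsilon\leq q-1$. We obtain $c\leq\frac32q^{2h}\leq\frac{96}{49}w^2<2w^2$.

Let $S=\PSp_{2n}(q)$ with $q$ odd. If $E^Z\neq0$, then $c\leq(q^{2n}-1)/2=2d(d+1)$. Suppose $E^Z=0$. The unipotent radical of the stabilizer of a Lagrangian $L$ is $\Sym^2L$, and its characters correspond to quadratic forms $Q$ on $L$. For $0\neq v\in L$ the subgroup $\mathbb F_qv^2$ is conjugate to $Z$, and the character $Q$ is trivial on it if and only if $Q(v)=0$. So every $Q$ occurring in $W$ is anisotropic, which forces $n=2$. The $\GL(L)$-orbit of such a form has $q(q-1)^2/2$ elements. As $q$ is large, we get $w\geq q^2$ and $c\leq M<w^2$.

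Finally, let $S=\Sz(q)$, so that $M=2d^2+q^2-1\leq4d^2$. If $E^Z\neq0$, then $c\leq q^2+1\leq2d^2$. Suppose $E^Z=0$. By \cite{Suz} we have $N_S(Z)=U\rtimes T$, where $U$ is a Sylow $2$-subgroup and $T$ is cyclic of order $q-1$. The group $T$ permutes the non-trivial characters of $Z$ simply transitively, and the irreducible $U$-modules that are non-trivial on $Z$ have dimension $\sqrt{q/2}$. Hence $d\mid w$. If $w\geq2d$, then $c\leq M\leq w^2$.

If $q-1$ is not prime, choose a subgroup $1\neq T_0\subsetneq T$. For each $T_0$-orbit of non-trivial characters, take the sum of the corresponding eigenspaces. Do the same for all conjugates of $Z$. Since $T_0$ is determined by its order, this gives an invariant set of at most $M/\#T_0\leq M/3\leq2d^2$ non-zero proper subspaces. The only case left is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Since $2(e^2-1)\leq\min\{r^5,B(r)\}$, we may assume that we are in the second case of Lemma \ref{lem:reduction}. Then $w^t\mid r$ and $o(\Gamma)\leq t\,c(S)$, and Lemma \ref{lem:simple} applies to $S$. The first bound follows from $tw^5\leq w^{5t}\leq r^5$.

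For the second bound, note that $2tw(w+1)\leq2r(r+1)$. We have $10^{18}t\leq m_0$ for $t\leq97$, and $10^{18}t\leq4^t\leq r^2$ for $t\geq98$. In case (a), either $t=1$ or $tm_0\leq196882^{2t}\leq r^2$. In case (b) we have $4tw^2\leq r^2$, unless $t=1$ and $r=w$. Then $r$ is a Suzuki rank and $c(S)\leq B(r)$.
\end{proof}

\section{Functorial notions of stability}
In this section, we transfer the results of the previous section to twisted sheaves and prove that they are sharp.

\begin{definition}
Let $N_\cS(r)\in\mathbb N\cup\{\infty\}$ be minimal with the following property: if a stable twisted reflexive sheaf of rank $r$ on a normal projective variety is not stable on some $\cS$-cover, then it is not stable on some quasi-\'etale $\cS$-cover of degree at most $N_\cS(r)$. We write $N(r)$ if $\cS$ consists of all simple groups that are not of Lie type in characteristic $p$.

A quasi-\'etale Galois $\cS$-cover of $X$ is \emph{good in rank $r$} if every twisted reflexive sheaf of rank $r$ on $X$ that is stable on it is stable on all $\cS$-covers.
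\end{definition}

\begin{lemma}\label{lem:upper}
Let $\cV$ be a stable twisted reflexive sheaf of rank $r$ on $X$ that is not stable on some $\cS$-cover. Then there is an $\cS$-cover $X'\to X$, \'etale wherever $\cV$ is locally free, such that $\cV_{|X'}$ is not stable and one of the following holds:
\begin{enumerate}[(i)]
\item $\deg(X'/X)\leq r$.
\item $\deg(X'/X)=o(\Gamma)$ for a finite group $\Gamma\subset\PGL_e(k)$ with composition factors in $\cS$, where $e\geq2$ divides $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\to X$ be the Galois closure of the given cover, and use the notation of \eqref{eq:A}. Then $A\neq k$. If $n\geq2$, let $H\subset G$ be the stabilizer of the ideal $\End(E_1)$. It has index at most $n\leq r$.

If $n=1$, then $e:=\dim E_1\geq2$ divides $r$, and $\Gamma:=G/K$ embeds into $\Aut(A)=\PGL(E_1)$. Let $H$ be the stabilizer of a non-zero proper subspace $E'$ with orbit of length $o(\Gamma)$. It preserves the right ideal $\Hom(E_1,E')$.

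In both cases $K\subset H$, and $X':=Y/H$ works by Lemmas \ref{lem:ideals} and \ref{lem:inertia}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $Y\to X$ be an \'etale Galois cover of smooth projective varieties with group $G$. Let $E$ be an irreducible representation of $G$ of dimension $e\geq2$, and let $r$ be a positive multiple of $e$. Then there is a stable twisted bundle $\cV$ of rank $r$ on $X$ such that $\cV_{|Y}$ is not stable, and such that every cover on which $\cV$ is not stable has degree at least the smallest index of a reducible subgroup of $G$.
\end{lemma}

\begin{proof}
Let $F:=\cO_X(1)$ and $\cW:=\bigoplus_{i=0}^{r/e-1}\cO_X(-i)$. Let $\theta$ map each summand identically to the next one tensored with $F$, and the last one to $0$. On any cover, the saturated invariant subsheaves are the pullbacks of $\bigoplus_{i\geq j}\cO_X(-i)$. So $\cW$ is stable on all covers.

Let $\cV$ be the tensor product of $\cW$ with the bundle associated with $E$. Given a cover $X'\to X$, choose a Galois cover $Y'\to X$ dominating $X'$ and $Y$. Then $\cV_{|Y'}=\cW_{|Y'}\otimes_kE$ has endomorphism algebra $\End(E)$, on which the Galois group acts through $G$. By Lemma \ref{lem:ideals}, $\cV_{|X'}$ is stable if and only if the image of $\mathrm{Gal}(Y'/X')$ in $G$ is irreducible. This image has index at most $\deg(X'/X)$.
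\end{proof}

Every finite group is the group of such a cover $Y\to X$ by the Godeaux--Serre construction \cite{Ser}. For $r=e$ the lemma produces ordinary vector bundles.

\begin{theorem}\label{thm:bounds}
In every characteristic, $N(r)\leq\min\{r^5,B(r)\}$ for $r\geq2$. If $p=0$, then:
\begin{enumerate}[(i)]
\item $N(r)\geq2r(r+1)$ for $r=(3^n-1)/2$ with $n\geq3$.
\item $N(r)\geq m_0$ if $196883\mid r$.
\item $N(r)\geq2r^2+q^2-1$ if $r=(q-1)\sqrt{q/2}$ is a Suzuki rank.
\item $N(12)>12^4$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound follows from Lemma \ref{lem:upper} and Theorem \ref{thm:groups}. For the lower bounds we apply Lemma \ref{lem:lower}.

(i) Take a Weil representation of $\Sp_{2n}(3)$ of dimension $r$. Every proper subgroup has index at least $(3^{2n}-1)/2=2r(r+1)$ by \cite[Theorem 5.2.2]{KL}.

(ii) Take the representation of the Monster of dimension $196883$. Every proper subgroup has index at least $m_0$, see \cite{Atlas,DLP}.

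(iii) The group $\Sz(q)$ has order $q^2(q^2+1)(q-1)$ and an irreducible representation of dimension $r$. By \cite{Suz}, as $q-1$ is prime, a proper subgroup of order greater than $q^2$ is conjugate to a subgroup of $U\rtimes T$ containing $T$. Since $T$ is irreducible on $Z$ and on $U/Z$, that subgroup is $U\rtimes T$ itself. This group is irreducible, because each of its modules that is non-trivial on $Z$ has dimension at least $(q-1)\sqrt{q/2}$. So reducible subgroups have index at least $(q^2+1)(q-1)$.

(iv) Take a representation of $6.\mathrm{Suz}$ of dimension $12$. By \cite{Atlas}, the only proper subgroups of $\mathrm{Suz}$ of index less than $22880$ are the conjugates of $G_2(4)$. They are irreducible, as they have no non-trivial projective representation of dimension less than $12$. Finally, $22880>12^4$.
\end{proof}

Theorem \ref{main1} follows, since the positive solution of $2r(r+1)=m_0$ lies between $6.97\cdot10^9$ and $6.98\cdot10^9$.

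\begin{theorem}\label{thm:good}
Consider the following conditions on $\cS$.
\begin{enumerate}[(i)]
\item For each $r$, only finitely many non-abelian members of $\cS$ embed into $\PGL_r(k)$.
\item $N_\cS(r)<\infty$ for each $r\geq2$.
\item Every normal projective variety has a good $\cS$-cover in each rank $r\geq2$.
\end{enumerate}
Then (i) and (ii) are equivalent and imply (iii). If $k$ is not algebraic over a finite field, then all three are equivalent.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Let $\Gamma$ be as in Lemma \ref{lem:upper}. In the second case of Lemma \ref{lem:reduction} we have $t\leq r$, and $c(S)\leq2\#S$ by Lemma \ref{lem:eigen}. As $S\in\cS$ embeds into $\PGL_e(k)\subset\PGL_r(k)$, the number $o(\Gamma)$ is bounded in terms of $r$ and $\cS$.

(ii) $\Rightarrow$ (iii): By \cite[Corollary 3.5]{PW}, a normal projective variety $X$ has finitely many quasi-\'etale $\cS$-covers of degree at most $N_\cS(r)$. Let $X_{r,\cS}\to X$ be the compositum of their Galois closures. It is quasi-\'etale. Its group is a subdirect product of groups with composition factors in $\cS$, so it is an $\cS$-cover. A sheaf that is stable on it is stable on all intermediate covers. Hence it is good.

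Now suppose that (i) fails for some $r$. Then $p>0$ by Jordan's theorem. Each non-abelian simple $S\subset\PGL_r(k)$ has a non-trivial composition factor on $\End(k^r)$. So infinitely many $S\in\cS$ have an irreducible representation of the same dimension $e\geq2$. Lemma \ref{lem:lower} gives stable bundles $\cV_S$ of rank $e$ that are not stable on some $\cS$-cover. A proper subgroup of $S$ of index $i$ satisfies $i!\geq\#S$. Hence $\cV_S$ is stable on every cover of degree $i$ with $i!<\#S$, and $N_\cS(e)=\infty$.

If $k$ is not algebraic over $\mathbb F_p$, there is a smooth curve $X$ of genus $2$ over $k$ that specializes to a stable curve with rational components. By the surjectivity of specialization \cite[Expos\'e X]{SGA1}, $\pi_1^{\text{\'et}}(X)$ surjects onto the free profinite group of rank $2$. Finite simple groups are generated by two elements \cite{AG}, so all the $\cV_S$ can be constructed on this curve. On any given cover of $X$, all but finitely many of them are stable. Thus (iii) fails.
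\end{proof}

\begin{remark}
By \cite{LP}, condition (i) says that $\cS$ contains only finitely many groups of Lie type in characteristic $p$ of each Lie rank. For twisted vector bundles, Lemma \ref{lem:upper} allows us to take the good cover \'etale. As in \cite[Corollary 4.5]{PW}, stability on all $\cS$-covers is then an open property of twisted bundles.
\end{remark}

\section{The Hitchin morphism}
In this section, $k=\mathbb C$ and $X$ is smooth and projective. Points of $M^r_{X,\mathrm{Dol}}$ are polystable Higgs bundles of rank $r$ with vanishing rational Chern classes. By \cite{Sim} they correspond to semisimple representations of $\pi_1(X)$, compatibly with pullback. We regard a point $s$ of the Hitchin base as a monic polynomial of degree $r$ in a variable $y$, with coefficients in the spaces $H^0(X,\Sym^i\Omega^1_X)$. It lies in $B^r_X$ if at each point of $X$ it is a product of linear factors.

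\subsection{The image for special varieties}

\begin{lemma}\label{lem:special}
If $X$ is special, then there is an \'etale Galois cover $Y\to X$ with group $G$ such that $\operatorname{im}(h^r)=(H^0(Y,\Omega^1_Y)^r\sslash S_r)^G$ for all $r$.
\end{lemma}

\begin{proof}
By \cite[\S5 and Theorem 7.8]{Ca04}, \'etale covers of $X$ are special, their Albanese maps are surjective, and linear representations of $\pi_1(X)$ have virtually abelian image. Choose an \'etale Galois cover $Y$ of maximal irregularity. Every $1$-form on an \'etale cover of $Y$ then comes from $Y$.

A semisimple representation of $\pi_1(X)$ becomes a sum of characters on some \'etale cover of $Y$. The characteristic polynomial of the corresponding Higgs bundle splits there, and so it splits on $Y$.

Conversely, a $G$-invariant unordered tuple of $1$-forms on $Y$ is a union of orbits. Let $\omega$ have stabilizer $H$. As in \cite[Lemma 5.20]{PW}, the direct image of $(\cO_{Y/H},\omega)$ on $X$ pulls back to $\bigoplus_{g\in G/H}(\cO_Y,g\omega)$. It therefore defines a point of the Dolbeault moduli space with roots $G\omega$. Now take direct sums.
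\end{proof}

Varieties of Kodaira dimension zero are special by \cite[Theorem 5.1]{Ca04}.

\subsection{Numerical dimension zero}

\begin{theorem}\label{thm:nu0}
If $\nu(X)=0$, then every $s\in B^r_X$ splits into linear factors on an \'etale cover of $X$. Consequently, $\operatorname{im}(h^r)=B^r_X$.
\end{theorem}

\begin{proof}
The second claim follows from the first by the direct image construction above. Let $\pi:Y\to X$ be the normalization of $X$ in the splitting field of $s$, with Galois group $G$. The coordinates of the roots in a local frame of $\Omega^1_X$ are integral over $\cO_X$. So the roots span a subspace $\Lambda\subset H^0(Y,\pi^*\Omega^1_X)$, on which $G$ acts faithfully. We show that $\pi$ is \'etale.

\smallskip
\emph{Step 1: a quasi-\'etale cover of a minimal model.}
By \cite{Dru,Gon}, $X$ has a terminal minimal model $X_0$ with $K_{X_0}\sim_{\mathbb Q}0$. Let $\pi_0:Y_0\to X_0$ be the normalization in the function field of $Y$. The map $X_0\dashrightarrow X$ is defined on a smooth open subset $U$ whose complement has codimension at least $2$. So the elements of $\Lambda$ give sections of $\pi_0^*\Omega^1_U$.

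Let $C\subset U$ be a general complete intersection curve of large degree in $X_0$. As $X_0$ is not uniruled, $\Omega^1_U|_C$ is nef by \cite{Miy}. It has degree $0$, so a non-zero section of its pullback to a cover of $C$ has no zeros. Since $C$ meets every divisor, no non-zero element of $\Lambda$ vanishes along a divisor of $Y_0$. If $g\in G$ fixes a divisor of $Y_0$ pointwise, then $g^*\omega-\omega$ vanishes along it for all $\omega\in\Lambda$, so $g=1$. Hence $\pi_0$ is quasi-\'etale, and $Y_0$ is terminal with $K_{Y_0}\sim_{\mathbb Q}0$.

\smallskip
\emph{Step 2: a model on which $1$-forms have no zeros.}
By \cite[Theorem 8.3]{Kaw}, the Albanese map of $Y_0$ becomes a product after a finite \'etale base change. Let $\widetilde Y\to Y_0$ be the resolution that is functorial for smooth morphisms \cite[Theorem 3.36]{Kol}. It is $G$-equivariant, and $\widetilde Y\to\mathrm{Alb}(Y_0)$ is smooth. Since $Y_0$ has rational singularities, this is the Albanese map of $\widetilde Y$. Thus non-zero holomorphic $1$-forms on $\widetilde Y$ vanish nowhere.

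\smallskip
\emph{Step 3: $G$ acts freely on $\widetilde Y$.}
Suppose that $g\in G$ has prime order $\ell$ and fixes $z\in\widetilde Y$. Choose $0\neq\omega\in\Lambda$ with $g^*\omega=\zeta\omega$ and $\zeta\neq1$. It defines a holomorphic $1$-form on a resolution of $Y$, hence on $\widetilde Y$. Let $x_1$ be its local primitive vanishing at $z$. By Step 2, we can complete $x_1$ to local coordinates centred at $z$ such that $g^*x_j=\zeta^{a_j}x_j$, with $a_1=1$ and $1\leq a_j\leq\ell$. The arc
\[
\gamma(\tau):=(\tau,c_2\tau^{a_2},\dots,c_n\tau^{a_n})
\]
satisfies $\gamma(\zeta\tau)=g\gamma(\tau)$. For general $c_j$ and a small disc $\Delta$, it maps $\Delta\setminus\{0\}$ into the open set where $\widetilde Y\dashrightarrow Y$ is an isomorphism. As $Y$ is projective, it induces a holomorphic map $\gamma':\Delta\to Y$, and $g$ fixes $\gamma'(0)$.

Now $g$ acts trivially on the fibre of $\pi^*\Omega^1_X$ at $\gamma'(0)$. Since $\zeta\neq1$, the section $\omega$ vanishes there. Its image under $(\pi\gamma')^*\Omega^1_X\to\Omega^1_\Delta$ therefore vanishes at $0$. But this image is $\gamma^*dx_1=d\tau$, a contradiction.

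So $\widetilde Y\to\widetilde Y/G$ is an \'etale cover of a smooth projective variety birational to $X$. By the birational invariance of the fundamental group, $\pi$ is \'etale.
\end{proof}

\subsection{Other numerical dimensions}

\begin{theorem}\label{thm:examples}
The equality $\operatorname{im}(h^2)=B^2_X$ fails for a special threefold. For every $n\geq3$ and $\nu\in\{-\infty,1,\dots,n\}$, it fails for an $n$-dimensional $X$ with $\kappa(X)=\nu(X)=\nu$.
\end{theorem}

\begin{proof}
By \cite[Theorem B]{BCJW}, which builds on an example of Lafon, for every $d\geq1$ there is a smooth projective threefold with a fibration $f:X_d\to\mathbb P^1$ in Enriques surfaces with the following properties. Exactly $d$ fibres have no reduced component, the smallest multiplicity in each of them is $2$, and no fibre is divisible as a divisor. The last property implies that $\pi_1(X_d)$ is a quotient of the fundamental group of a general fibre. It is thus finite, and $\operatorname{im}(h^2)=\{0\}$.

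For $d\geq4$, let $\eta\neq0$ be a quadratic differential on $\mathbb P^1$ whose only poles are simple poles at four of these $d$ points. Along a component of multiplicity $a\geq2$ over a pole, $f^*\eta$ has order at least $2(a-1)-a\geq0$. Hence $y^2-f^*\eta$ is a non-zero point of $B^2_{X_d}$.

A fibration of general type on $X_d$ contracts the general fibres of $f$, which are special, see \cite[\S2]{Ca04}. The orbifold base of $f$ has canonical degree $d/2-2$. Therefore $X_4$ is special, while $\kappa(X_5)=1$ by \cite[Theorem 4.2]{Ca04}. By abundance for threefolds, $\nu(X_5)=1$.

For $m\geq2$, let $T_m$ be a smooth sufficiently ample divisor in $X_5\times\mathbb P^{m-2}$. It has dimension $m$ and is of general type. Its fundamental group is finite by the Lefschetz theorem, and $\eta$ pulls back to a non-zero differential on it. So the equality fails for $T_m$. Failure passes from a variety to its product with any other variety, by restricting Higgs bundles to a slice. It remains to take $T_{n-1}\times\mathbb P^1$ for $\nu=-\infty$, and the product of an abelian variety with $X_5$ for $\nu=1$, or with $T_\nu$ for $\nu\geq2$.
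\end{proof}

\end{document}
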